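# Bayesian image deblurring with total variation prior in nearly linear time, for arbitrary blur

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sampling from the posterior of a linear imaging problem with Gaussian noise and isotropic total variation (TV) prior. Existing dimension-independent guarantees need a local, well-conditioned forward operator and a smoothed prior. We remove these requirements. For every forward operator, we construct a Gibbs sampler that approximates the unsmoothed posterior in total variation distance, from a cold start, with $\beta^{9/4}R^3$ Tikhonov solves up to logarithmic factors. Here, $R$ bounds the jumps between neighboring pixels of a posterior sample and $\beta$ is a signal-to-noise ratio at the pixel scale. Neither the conditioning of the operator nor the radius of the blur enters, and for convolutions the cost is nearly linear in the number of pixels. The proof shows that isotropic TV behaves like a strongly convex function on images with bounded jumps, although its Hessian is degenerate. This yields a dimension-independent logarithmic Sobolev inequality. We also show that the phenomenon fails for anisotropic TV.

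## 1. Introduction

Recovering an image from blurred and noisy data is an ill-posed problem, and total variation [27] is the standard way to regularize it without destroying edges. In the Bayesian approach, TV defines a prior, and the uncertainty of the reconstruction is read off from posterior samples. Since images have millions of pixels, the central computational question is whether the cost of one sample, per pixel, stays essentially bounded as the resolution grows.

Flock, Liu, Dong and Tong [13], building on [28], proved such a result for a blocked MALA-within-Gibbs sampler. They assume that the blur $A$ has finite range and that $A^{\rm T}A$ is block diagonally dominant, which implies $A^{\rm T}A\succeq c_0I$. They also smooth TV with a parameter $\varepsilon$ and require $\lambda/\delta\ge 64m/(c_0\sqrt\varepsilon)$, where $\lambda$ is the noise precision, $\delta$ the TV weight and $m$ the block size. These conditions exclude ill-posed blurs and the limit $\varepsilon\to0$. In the first experiment of [13], the left-hand side is about $280$ and the right-hand side exceeds $10^6$.

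Other approaches do not close this gap. The bounds for proximal Langevin methods [12, 29] and composite samplers [20] are polynomial in the dimension. Samplers with subpolynomial query complexity [16, 24] require a smooth potential together with strong convexity or a functional inequality. Half-quadratic Gibbs samplers, which rest on Gaussian mixtures [2, 14, 15], perform very well in imaging [18]. However, the known mixing bounds for them are polynomial in the dimension even for the Bayesian lasso [10, 19]. Finally, the recent proof of the Kannan–Lovász–Simonovits conjecture [6] bounds the Poincaré constant of the posterior by its covariance, but it does not bound the covariance.

In this paper, we show that sampling the TV posterior costs polylogarithmically many Tikhonov reconstructions, times a polynomial in two parameters. The forward operator may be singular and nonlocal. The main observation is geometric. The Hessian of $u\mapsto|u|$ on $\mathbb R^2$ vanishes only in the direction of $u$. Under the posterior, each discrete gradient $u$ fluctuates and therefore rotates, so no fixed direction stays flat.

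Several ingredients come from elsewhere. Recovering degenerate curvature by averaging in the Helffer–Sjöstrand formalism [17] is familiar from interface models [11]. We pass from covariance bounds to entropy by the method of Chen and Eldan [9]. Our contraction argument follows the transport analysis of Gibbs and proximal samplers in [3, 4, 8] and uses the shifted chain rule of [1].

**Contributions.**

- We prove a dimension-independent logarithmic Sobolev inequality in the Tikhonov metric, for all operators and all data (Theorem 3.2).
- We show that a half-quadratic Gibbs sampler with one additional local update contracts relative entropy at a dimension-independent rate. The smoothing parameter enters only logarithmically (Theorem 4.2).
- We deduce a nearly linear time sampler for the unsmoothed posterior (Theorem 5.2). Its one assumption can be checked from its output (Proposition 5.3).

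**Notation.** Images have $d=n^2$ pixels $\alpha\in\mathbb Z_n^2$, and $\mathbf e_\alpha\in\mathbb R^d$ is the indicator of pixel $\alpha$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ for the Euclidean, operator and Frobenius norms, and $|x|_Q^2=x^{\rm T}Qx$. The relative entropy is ${\rm KL}$ and the total variation distance is $d_{\rm TV}$. An integer $j\ge0$ is fixed throughout, and the constants $c,C>0$ depend only on $j$. The case $j=0$ contains the main ideas.

**Outline.** Section 2 introduces the problem. Section 3 states the logarithmic Sobolev inequality, and Section 4 presents the sampler and its convergence rate. Section 5 bounds the total cost, Section 6 gives examples, and Section 7 concludes. The longer proofs are in Appendix A.

## 2. Preliminaries

### 2.1. Problem setting

We use periodic boundary conditions and assume that $3\cdot4^j$ divides $n$. With $e_1=(1,0)$ and $e_2=(0,1)$, let
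$$D_\alpha x=(x_{\alpha+e_1}-x_\alpha,\;x_{\alpha+e_2}-x_\alpha)\in\mathbb R^2,$$
and let $D$ stack the matrices $D_\alpha$. For $A\in\mathbb R^{d\times d}$, $y\in\mathbb R^d$ and $\lambda,\delta>0$, the posterior is
$$\pi(x)\propto\exp\Big(-\frac\lambda2|y-Ax|^2-\delta\sum_\alpha|D_\alpha x|\Big).$$
We only assume $A\mathbf 1\ne0$, which is necessary for $\pi$ to be proper. Then
$$Q=\lambda A^{\rm T}A+\delta^2D^{\rm T}D$$
is positive definite. We call one application of $Q^{-1}$ a *Tikhonov solve*.

**Definition 2.1.** Let $S\mathbf e_\alpha=\mathbf e_{\alpha+e_1}$ and $\Delta=(I-S)^{\rm T}(I-S)$. The *pixel-scale signal-to-noise ratio* is
$$\beta=1+\lambda\delta^{-2}\|A\Delta^j\|^2 .$$
Let $\mathcal G_r=\{x:\delta\max_\alpha|D_\alpha x|\le r\}$. A number $R\ge1$ is a *contrast bound* if $\pi(\mathcal G_R)\ge2/3$.

For instance, suppose that posterior samples have values in $[-1,2]$ with probability $2/3$. Then $\max(1,3\sqrt2\,\delta)$ is a contrast bound, whatever the resolution.

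We will use Borell's lemma [7]. If $\nu$ is log-concave and $\mathcal G$ is symmetric and convex with $\nu(\mathcal G)\ge2/3$, then
$$\nu\big((t\mathcal G)^c\big)\le2^{-t/2}\qquad(t\ge1).\tag{2.1}$$

Replacing $(x,A,y)$ by $(\delta x,\sqrt\lambda A/\delta,\sqrt\lambda y)$, we assume $\lambda=\delta=1$ in Sections 2.2–5 and in the appendix.

### 2.2. Half-quadratic representations

For $0<\varepsilon\le1$, $L\ge4$ and $u\in\mathbb R^2$, let $\psi(u)=\sqrt{|u|^2+\varepsilon}$. We have the classical scale mixture identity below, and we define $h$ by a location mixture:
$$e^{-\psi(u)}=\int_0^\infty e^{-T(|u|^2+\varepsilon)/2}\,\frac{e^{-1/(2T)}}{\sqrt{2\pi T^3}}\,{\rm d}T,\qquad e^{-h(u)}=\frac1{2\pi}\int_{|b|\le L}e^{-|u-b|^2/2}\,{\rm d}b .\tag{2.2}$$
Normalizing the integrands gives conditional laws for $T$ and $b$ given $u$. The first is inverse Gaussian with mean $1/\psi(u)$ and shape $1$. The second is $\mathcal N(u,I)$ restricted to a disc.

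The function $h$ is a safeguard against very large gradients. It is negligible well inside the disc, and $h(u)\ge\frac12(|u|-L)_+^2$.

## 3. Posterior smoothing with dimension-independent log-Sobolev constant

Let $U=\psi+h$, and define
$$\tilde\pi\propto e^{-V},\qquad V(x)=\tfrac12|y-Ax|^2+\sum_\alpha U(D_\alpha x).$$

**Lemma 3.1.** For $0\le r\le L$,
$$d_{\rm TV}(\pi,\tilde\pi)\le\pi(\mathcal G_r^c)+d\sqrt\varepsilon+de^{-(L-r)^2/2}.$$

*Proof.* We have $\tilde\pi\propto w\pi$ with $w=\prod_\alpha e^{|D_\alpha x|-U(D_\alpha x)}\le1$. Hence $\tilde\pi\ge w\pi$ and $d_{\rm TV}(\pi,\tilde\pi)\le1-\int w\,{\rm d}\pi$. A standard planar Gaussian vector has norm above $s$ with probability $e^{-s^2/2}$. Therefore
$$w\ge1-d\sqrt\varepsilon-de^{-(L-r)^2/2}\quad\text{on }\mathcal G_r.\qquad\square\tag{3.1}$$

To make this error small, $\varepsilon$ must be polynomially small in $d$. The Hessian of $V$ then gives no useful lower bound. Nevertheless, $\tilde\pi$ behaves as if $\nabla^2V\succeq Q/(C\beta L^3)$.

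**Theorem 3.2.** For all $A$, $y$, $0<\varepsilon\le1$ and $L\ge4$, and every probability measure $\mu$,
$${\rm KL}(\mu|\tilde\pi)\le\frac\rho2\int\Big|\nabla\log\frac{{\rm d}\mu}{{\rm d}\tilde\pi}\Big|^2_{Q^{-1}}{\rm d}\mu,\qquad\rho=C\beta L^3\ge1 .$$

*Proof.* See Appendix A.1. $\square$

**Corollary 3.3.** If $R$ is a contrast bound, the unsmoothed posterior satisfies
$${\rm Var}_\pi f\le C\beta\big(R+\sqrt{\log d}\big)^3\int|\nabla f|^2_{Q^{-1}}\,{\rm d}\pi .$$
In particular, ${\rm Cov}(\pi)\preceq C\beta(R+\sqrt{\log d})^3Q^{-1}$.

*Proof.* Take $\sqrt\varepsilon=1/(24d)$ and $L=R+\sqrt{2\log(24d)}$, so that $d_{\rm TV}(\pi,\tilde\pi)\le1/2$ by Lemma 3.1. Theorem 3.2 gives $\tilde\pi$ the Poincaré constant $\rho$. Two log-concave measures at distance at most $1/2$ have Poincaré constants within a universal factor of each other [23, Section 5]. $\square$

Log-concavity alone does not imply this bound.

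**Proposition 3.4.** Replace $\sum_\alpha|D_\alpha x|$ by the anisotropic TV $\|Dx\|_{\ell^1}$. For all large $n$ divisible by $12$, there are data $y$ and a convolution $A$ with $\|A\|=1$ for which $30\sqrt{\log d}$ is a contrast bound, but ${\rm Cov}(\pi)\not\preceq dQ^{-1}$.

*Proof.* See Appendix A.2. $\square$

## 4. Dimension-independent convergence rate

The usual half-quadratic sampler alternates between the auxiliary variables in (2.2) and a Gaussian draw of $x$. The difficulty is that $\mathbb E[T|u]$ can be as large as $\varepsilon^{-1/2}$. We remove it by a local update that moves every $D_\alpha x$ just before $T$ is drawn.

Give pixel $\alpha$ the color $\alpha_1+2\alpha_2\bmod3$. Each $D_\alpha$ involves exactly one pixel of each color. In every row, divide the pixels of color $0$ into groups of $4^j$ consecutive ones. To the group starting at $\alpha$ we attach the *stencil*
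$$\phi=2^{-j}\prod_{k=0}^{2j-1}\big(I-S^{3\cdot2^k}\big)\mathbf e_\alpha ,$$
which has entries $\pm2^{-j}$ on the group and vanishes elsewhere. For $j=0$, the stencils are simply the pixels of color $0$.

The matrix $\Phi$ whose columns are the stencils $\phi_i$ has three properties.

1. Its columns are orthonormal.
2. For each $\alpha$, exactly one stencil has $D_\alpha\phi_i\ne0$, and then $|D_\alpha\phi_i|\ge2^{-j}$. We write $\alpha\sim i$. Each stencil has $3\cdot4^j$ such $\alpha$.
3. $\|A\Phi\|^2\le C\beta$. Indeed, the polynomial in $S$ above is divisible by $(I-S)^{2j}=(-S)^j\Delta^j$.

Choose $\tau=c/\beta$ such that $F=I-\tau\Phi^{\rm T}A^{\rm T}A\Phi\succeq I/2$. Write $x=x^\perp+\Phi a$ with $a=\Phi^{\rm T}x$.

> **Algorithm 1.** Draw $x\sim\mu_0=\mathcal N(Q^{-1}A^{\rm T}y,Q^{-1})$. Repeat $N$ times:
>
> 1. Draw $z\sim\mathcal N\big(a-\tau\Phi^{\rm T}A^{\rm T}(Ax-y),\;\tau F\big)$.
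> 2. Keep $x^\perp$ and redraw all $a_i$ independently, with densities proportional to
> $$\exp\Big(-\frac{(a_i-z_i)^2}{2\tau}-\sum_{\alpha\sim i}U(D_\alpha x^\perp+a_iD_\alpha\phi_i)\Big).$$
> 3. Draw all $T_\alpha$ and $b_\alpha$ independently from the conditional laws in (2.2), with $u=D_\alpha x$.
> 4. Draw $x\sim\mathcal N\big(M^{-1}(A^{\rm T}y+D^{\rm T}b),M^{-1}\big)$, where $M=Q+\sum_\alpha T_\alpha D_\alpha^{\rm T}D_\alpha$.

The variable $z$ is a known device [15, 21] for removing the coupling caused by $A$. Let $p$ be the joint law in which $x\sim\tilde\pi$ and, independently given $x$, the variables $z$ and $\sigma=(T,b)$ are drawn as in steps 1 and 3. Put $\omega=(x^\perp,z)$ and $q=\Phi^{\rm T}A^{\rm T}(Ax^\perp-y)$. Up to terms that do not involve $a$,
$$\tfrac12|y-Ax|^2+\tfrac1{2\tau}|z-Fa+\tau q|^2_{F^{-1}}=\tfrac1{2\tau}|a-z|^2 .$$
Thus step 2 samples $p(a|\omega)$, and by (2.2) step 4 samples $p(x|\sigma)$. One iteration is the composition
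$$x\to\omega\to\sigma\to x'\tag{4.1}$$
of conditional laws of $p$. Its transition kernel $P$ therefore preserves $\tilde\pi$.

**Lemma 4.1.** Given any $\omega$, the families $(T_\alpha)_{\alpha\sim i}$ are independent over $i$, and
$$\mathbb E[T_\alpha|\omega]\le\Lambda:=C\sqrt\beta\log(e/\varepsilon),\qquad\Lambda\ge1.$$

*Proof.* Independence follows from steps 2 and 3. By Lemmas A.1 and A.2 below, $a_i$ has density at most $C\sqrt\beta$. For $\alpha\sim i$ we have $|D_\alpha x|\ge2^{-j}|a_i-a^*|$ for some $a^*$ determined by $\omega$. Hence
$$\mathbb E[T_\alpha|\omega]=\mathbb E\big[1/\psi(D_\alpha x)\,\big|\,\omega\big]\le2^j+C\sqrt\beta\int_{-1}^1(\varepsilon+4^{-j}s^2)^{-1/2}{\rm d}s.\qquad\square$$

**Theorem 4.2.** For all $A$, $y$, $0<\varepsilon\le1$ and $L\ge4$, and every $\mu$,
$${\rm KL}(\mu P|\tilde\pi)\le\Big(1-\frac{c}{\beta^{3/2}L^3\log(e/\varepsilon)}\Big){\rm KL}(\mu|\tilde\pi).$$
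Moreover, ${\rm KL}(\mu_0|\tilde\pi)\le C\beta L^5d$.

*Proof.* See Appendix A.3. $\square$

## 5. Nearly linear time algorithm

We work in exact arithmetic. A draw from one of the explicit one- or two-dimensional distributions above counts as one operation. A *pass* consists of one Tikhonov solve, one product each with $A$ and $A^{\rm T}$, and $O(d)$ further operations. If $A$ is a convolution, a pass costs $O(d\log d)$ operations by the FFT.

Given $R\ge1$ and an accuracy $0<\eta\le1/4$, we set
$$r=2R\log_2(8/\eta),\qquad L=r+\sqrt{2\log(8d/\eta)},\qquad\varepsilon=(\eta/8d)^2,\tag{5.1}$$
and $\ell=\log\big(d\beta R(2+|y|)/\eta\big)$. Then $L\le CR\ell$ and $\Lambda\le C\sqrt\beta\,\ell$.

The matrix $M$ in step 4 is not a convolution, and its weights are unbounded. However, the large weights form small clusters that can be treated locally.

**Proposition 5.1.** With the parameters (5.1) and $\log N\le C\ell$, one iteration of Algorithm 1 can be simulated from any state, up to an error $\eta/(4N)$ in $d_{\rm TV}$, with $C\beta^{3/4}\ell^C$ passes.

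*Proof.* See Appendix A.4. $\square$

We can now state the main theorem.

**Theorem 5.2.** Let $A$ and $y$ be arbitrary with $A\mathbf 1\ne0$, and let $R$ be a contrast bound. With the parameters (5.1) and $N=\lceil C\beta^{3/2}R^3\ell^5\rceil$, Algorithm 1, implemented as in Proposition 5.1, returns an image whose law is within $\eta$ in $d_{\rm TV}$ of the unsmoothed posterior $\pi$. It uses at most
$$C\beta^{9/4}R^3\ell^{C}\quad\text{passes.}$$
If $A$ is a convolution, it uses at most $C\beta^{9/4}R^3\,d\,\ell^C$ operations.

*Proof.* By (2.1), $\pi(\mathcal G_r^c)\le\eta/8$, so Lemma 3.1 gives $d_{\rm TV}(\pi,\tilde\pi)\le3\eta/8$. Theorem 4.2 and Pinsker's inequality give $d_{\rm TV}(\mu_0P^N,\tilde\pi)\le\eta/4$. The simulation errors add up to at most $\eta/4$. The initial draw takes one pass, since it is $Q^{-1}(A^{\rm T}(y+\xi)+D^{\rm T}\xi')$ with standard Gaussian $\xi,\xi'$. $\square$

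The contrast bound need not be known in advance.

**Proposition 5.3.** Use (5.1) with any trial value $R\ge1$. If $\tilde\pi(\mathcal G_R)\ge3/4$, then $R$ is a contrast bound. Conversely, if $\pi(\mathcal G_R)\ge0.9$, then $\tilde\pi(\mathcal G_R)\ge0.8$.

*Proof.* Suppose $\tilde\pi(\mathcal G_R)\ge3/4$. By (3.1), $1-\eta/4\le w\le1$ on $\mathcal G_r$, so
$$\pi(\mathcal G_R|\mathcal G_r)\ge\tfrac34(1-\eta/4)>0.7.$$
If $\pi(\mathcal G_R)<2/3$, then by continuity $\pi(\mathcal G_R|\mathcal G_{r'})=2/3$ for some $r'>r$. Applying (2.1) to $\pi(\cdot|\mathcal G_{r'})$ gives $\pi(\mathcal G_R|\mathcal G_r)\le\frac23(1-\eta/8)^{-1}<0.7$, a contradiction. The converse follows from $d_{\rm TV}(\pi,\tilde\pi)\le3\eta/8$. $\square$

Theorem 4.2 holds for every trial value. Hence $\tilde\pi(\mathcal G_R)$ can be estimated from independent runs, and $R$ can be doubled until the test succeeds.

## 6. Examples

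In this section we return to the original units.

### 6.1. Arbitrary blur

A nonnegative point spread function with total mass one has $\|A\|=1$. With $j=0$ we get $\beta=1+\lambda/\delta^2$, regardless of the radius of the kernel and of the zeros of its Fourier transform. For the values of $\lambda$ and $\delta$ in both experiments of [13], $\beta<10$. The same bound holds for denoising and for orthogonal projections onto a set of Fourier modes that contains the constants.

### 6.2. Smooth blur and small noise

Let the kernel be the periodization of $\varrho^{-2}k(\alpha/\varrho)$, where $k$ is smooth and compactly supported and $\varrho\ge1$ is the blur radius in pixels. Young's inequality gives $\|A\Delta^j\|\le C_{k,j}\varrho^{-2j}$, so
$$\beta\le1+C_{k,j}^2\,\lambda\delta^{-2}\varrho^{-4j}.$$
Suppose that the grid is refined with $\varrho\ge n^{c_1}$ and $\lambda/\delta^2\le n^{c_2}$. Then $\beta$ stays bounded once $j\ge c_2/(4c_1)$. The noise may thus decrease at any polynomial rate.

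### 6.3. Data from the model

Let $y=Ax^\dagger+\mathcal N(0,\lambda^{-1}I)$, where $x^\dagger$ is a constant plus a draw from the TV prior on images with mean zero. Then $R=2\log(6d/\eta)$ is a contrast bound with probability at least $1-\eta$, for every $A$.

Indeed, by Prékopa's theorem the prior density of $u=\delta D_\alpha x^\dagger$ is $e^{-|u|}g(u)$ with $g$ even and log-concave. Since $g$ is nonincreasing on rays, $\mathbb P(|u|>R)\le(1+R)e^{-R}\le2e^{-R/2}$. Integrating out the constant mode shows that the law of $Dx$ under $\pi$ is the conditional law of $Dx^\dagger$ given the component of $y$ orthogonal to $A\mathbf 1$. Hence $\mathbb E\,\pi(\mathcal G_R^c)\le2de^{-R/2}$, and Markov's inequality gives the claim.

## 7. Conclusions

We have shown that the isotropic TV posterior can be sampled with polylogarithmically many Tikhonov solves whenever the contrast and the pixel-scale signal-to-noise ratio are bounded. This requires no locality, invertibility or warm start, and the result concerns the unsmoothed posterior.

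The cost is polynomial in $\beta$ and $R$, and we have not optimized the exponents or the constants. We do not give an a priori contrast bound for deterministic data. Our results concern Algorithm 1 and not the purely local sampler of [13]. We leave other boundary conditions and a numerical study for future work.

## References

1. J. Altschuler and S. Chewi, *Shifted composition I: Harnack and reverse transport inequalities*, arXiv:2311.14520.
2. D. Andrews and C. Mallows, *Scale mixtures of normal distributions*, J. R. Stat. Soc. B 36 (1974).
3. F. Ascolani, H. Lavenant and G. Zanella, *Entropy contraction of the Gibbs sampler under log-concavity*, arXiv:2410.00858.
4. F. Ascolani and G. Zanella, *Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression*, arXiv:2505.14343.
5. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
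6. P. Bizeul, B. Klartag and J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.
7. C. Borell, *Convex measures on locally convex spaces*, Ark. Mat. 12 (1974).
8. Y. Chen, S. Chewi, A. Salim and A. Wibisono, *Improved analysis for a proximal algorithm for sampling*, COLT 2022.
9. Y. Chen and R. Eldan, *Localization schemes: a framework for proving mixing bounds for Markov chains*, FOCS 2022.
10. J. Cui and Q. Qin, *Convergence analysis of data augmentation algorithms in Bayesian lasso models with log-concave likelihoods*, arXiv:2512.20041.
11. P. Dario, *Upper bounds on the fluctuations for a class of degenerate convex ∇φ-interface models*, arXiv:2302.00547.
12. A. Durmus, É. Moulines and M. Pereyra, *Efficient Bayesian computation by proximal Markov chain Monte Carlo: when Langevin meets Moreau*, SIAM J. Imaging Sci. 11 (2018).
13. R. Flock, S. Liu, Y. Dong and X. T. Tong, *Local MALA-within-Gibbs for Bayesian image deblurring with total variation prior*, arXiv:2409.09810.
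14. D. Geman and G. Reynolds, *Constrained restoration and the recovery of discontinuities*, IEEE Trans. Pattern Anal. Mach. Intell. 14 (1992).
15. D. Geman and C. Yang, *Nonlinear image recovery with half-quadratic regularization*, IEEE Trans. Image Process. 4 (1995).
16. W. Guo, B. Yuan, Y. He, J. Liang, M. Tao and Y. Chen, *Subpolynomial-query proximal sampling beyond log-concavity*, arXiv:2611.03442.
17. B. Helffer and J. Sjöstrand, *On the correlation for Kac-like models in the convex case*, J. Stat. Phys. 74 (1994).
18. M. Kuric, M. Zach, A. Habring, M. Unser and T. Pock, *The Gaussian latent machine*, arXiv:2505.12836.
19. H. Lee and K. Zhang, *Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression*, arXiv:2412.07999.
20. L. Liu and S. Chewi, *A proximal gradient algorithm for composite log-concave sampling*, arXiv:2605.12461.
21. Y. Marnissi, E. Chouzenoux, A. Benazza-Benyahia and J.-C. Pesquet, *An auxiliary variable method for Markov chain Monte Carlo algorithms in high dimension*, Entropy 20 (2018).
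22. R. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).
23. E. Milman, *On the role of convexity in isoperimetry, spectral gap and concentration*, Invent. Math. 177 (2009).
24. OpenAI, *Subpolynomial query complexity for well-conditioned log-concave sampling*, preprint, 2026.
25. F. Otto and C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).
26. G. Papandreou and A. Yuille, *Gaussian sampling by local perturbations*, NIPS 2010.
27. L. Rudin, S. Osher and E. Fatemi, *Nonlinear total variation based noise removal algorithms*, Phys. D 60 (1992).
28. X. T. Tong, M. Morzfeld and Y. Marzouk, *MALA-within-Gibbs samplers for high-dimensional distributions with sparse conditional structure*, SIAM J. Sci. Comput. 42 (2020).
29. S. Wang and Z. Lu, *Preconditioned implicit midpoint Langevin sampling for non-smooth Bayesian imaging*, arXiv:2611.09980.
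30. J. Xu, *The auxiliary space method and optimal multigrid preconditioning techniques for unstructured grids*, Computing 56 (1996).

## Appendix A. Proofs

### A.1. Dimension-independent log-Sobolev constant

The proof uses four lemmas, which are given in Section A.1.2. The main one is Lemma A.4.

#### A.1.1. Proof of Theorem 3.2

*Step 1: a Poincaré inequality for all tilts.* For $t\in[0,1]$ and $\theta\in\mathbb R^d$, let
$$\pi_{t,\theta}\propto e^{-V_{t,\theta}},\qquad V_{t,\theta}(x)=V(x)+\tfrac t2|x|_Q^2-\theta^{\rm T}x .$$
These are probability measures because $V$ grows quadratically. In this step, $\mathbb E$ refers to $\pi_{t,\theta}$.

For $f\in C_c^\infty$, put
$$g=Q^{-1}\nabla f,\quad w_\alpha=D_\alpha g,\quad J=Q^{-1/2}\nabla^2f\,Q^{-1/2},\quad\mathcal Lf={\rm div}\,g-g^{\rm T}\nabla V_{t,\theta}.$$
The integrated Bochner formula $\mathbb E(\mathcal Lf)^2=\mathbb E\|J\|_{\rm F}^2+\mathbb E\,g^{\rm T}\nabla^2V_{t,\theta}\,g$ gives
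$$\mathbb E(\mathcal Lf)^2\ge\mathbb E\|J\|_{\rm F}^2+\mathbb E|Ag|^2+\sum_\alpha\mathbb E\,w_\alpha^{\rm T}\nabla^2U(D_\alpha x)w_\alpha .\tag{A.1}$$

Fix $\alpha$ and apply Lemma A.3 with $\Omega=\{\alpha,\alpha+e_1,\alpha+e_2\}$. Let $\Psi_\alpha\in\mathbb R^{d\times2}$ have the columns $E_\Omega\mathbf e_{\alpha+e_1}$ and $E_\Omega\mathbf e_{\alpha+e_2}$. These columns have at most $C$ nonzero entries, each of size at most $C$. Hence
$$D_\alpha\Psi_\alpha=I,\qquad\Psi_\alpha^{\rm T}Q\Psi_\alpha\preceq C\beta I,\qquad\sum_{\alpha'}\|D_{\alpha'}\Psi_\alpha\|\le C .$$

Write $x=x'+\Psi_\alpha u$ with $x'\in\ker D_\alpha$, so that $u=D_\alpha x$, and condition on $x'$. The conditional potential of $u$ is a sum $f_1+f_2$ of smooth convex functions. Here $f_2$ collects the $\psi$ terms and satisfies $|\nabla f_2|\le C$. The remaining terms satisfy $\nabla^2f_1\preceq2\Psi_\alpha^{\rm T}Q\Psi_\alpha\preceq C\beta I$ by Lemma A.2. The Jacobian of $w_\alpha$ with respect to $u$ is $(D_\alpha Q^{-1/2})\,J\,(Q^{1/2}\Psi_\alpha)$.

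Applying Lemma A.4 with $K=C\beta$ and averaging over $x'$, we obtain
$$\mathbb E|w_\alpha|^2\le C\beta L^3\,\mathbb E\,w_\alpha^{\rm T}\nabla^2U(D_\alpha x)w_\alpha+C\beta L^2\,\mathbb E\|D_\alpha Q^{-1/2}J\|_{\rm F}^2 .$$
Since $D^{\rm T}D\preceq Q$, we have $\sum_\alpha\|D_\alpha Q^{-1/2}J\|_{\rm F}^2\le\|J\|_{\rm F}^2$. Also, $|\nabla f|_{Q^{-1}}^2=|Ag|^2+\sum_\alpha|w_\alpha|^2$. Summing over $\alpha$ and using (A.1) gives
$$\mathbb E|\nabla f|_{Q^{-1}}^2\le\gamma\,\mathbb E(\mathcal Lf)^2,\qquad\gamma=C\beta L^3\ge1 .$$
This is equivalent to the Poincaré inequality with constant $\gamma$ [5, Section 4.8]. In particular,
$${\rm Cov}(\pi_{t,\theta})\preceq\gamma Q^{-1}\qquad\text{for all }t\in[0,1],\ \theta\in\mathbb R^d.\tag{A.2}$$

*Step 2: from covariance to entropy.* We follow [9]. Change coordinates so that $Q=I$. By the usual approximation, we may assume that ${\rm d}\mu/{\rm d}\tilde\pi$ is smooth and bounded above and below by positive constants.

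Let $X\sim\mu$ and $\theta_t=tX+B_t$, where $B$ is an independent Brownian motion. The law of $X$ given $(\theta_s)_{s\le t}$ is $\mu_t\propto e^{\theta_t^{\rm T}x-t|x|^2/2}\mu$. Put $\tilde\pi_t=\pi_{t,\theta_t}$ and $k(t)=\mathbb E\,{\rm KL}(\mu_t|\tilde\pi_t)$.

By the chain rule, $k(0)-k(t)$ is the relative entropy between the laws of $(\theta_s)_{s\le t}$ under $X\sim\mu$ and under $X\sim\tilde\pi$. Under these laws the path has drifts $m(\mu_s)$ and $m(\tilde\pi_s)$, where $m$ denotes the mean. Girsanov's theorem gives
$$k(0)-k(t)=\frac12\int_0^t\mathbb E|m(\mu_s)-m(\tilde\pi_s)|^2\,{\rm d}s .$$

By (A.2), the log-Laplace transform of $\tilde\pi_s$ has Hessian at most $\gamma I$ everywhere. The variational formula for entropy then yields $|m(\mu_s)-m(\tilde\pi_s)|^2\le2\gamma\,{\rm KL}(\mu_s|\tilde\pi_s)$. Thus $k'\ge-\gamma k$, and $k(0)\le e\,k(1/\gamma)$.

At $t=1/\gamma$, the measure $\tilde\pi_t$ is $t$-strongly log-concave, and ${\rm d}\mu_t/{\rm d}\tilde\pi_t$ is proportional to ${\rm d}\mu/{\rm d}\tilde\pi$. The Bakry–Émery criterion [5] and $\mathbb E\mu_t=\mu$ give
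$$k(1/\gamma)\le\frac\gamma2\int\Big|\nabla\log\frac{{\rm d}\mu}{{\rm d}\tilde\pi}\Big|^2{\rm d}\mu .$$
This proves the theorem with $\rho=e\gamma$. $\square$

#### A.1.2. Some technical lemmas

**Lemma A.1.** Let $f_1,f_2$ be smooth convex functions on $\mathbb R$ with $f_1''\le K$ and $|f_2'|\le\sqrt K$. A probability density proportional to $e^{-f_1-f_2}$ is at most $7\sqrt K$.

*Proof.* At a minimizer $s_0$ of $f=f_1+f_2$, we have $|f_1'(s_0)|=|f_2'(s_0)|\le\sqrt K$. Hence $f(s)-f(s_0)\le5/2$ for $|s-s_0|\le K^{-1/2}$, and the density is at most $e^{5/2}\sqrt K/2$. $\square$

**Lemma A.2.** We have $0\preceq\nabla^2h\preceq I$ everywhere, and $\nabla^2h(u)\succeq I/2$ for $|u|\ge2L$.

*Proof.* The function $h$ is convex by Prékopa's theorem. Differentiating (2.2) gives
$$\nabla h(u)=u-\mathbb E[b|u],\qquad\nabla^2h(u)=I-{\rm Cov}(b|u).$$
Since $h$ is radial, we may take $u=(s,0)$ with $s\ge2L$. The tangential eigenvalue is $(s-\mathbb Eb_1)/s\ge1/2$.

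For the radial eigenvalue, put $b^0=(L,0)$ and $Z=L-b_1\ge0$. For $k=0,1$, the field $Z^k(b-b^0)$ has divergence $(k+2)Z^k$ and a nonnegative outward component on the circle $|b|=L$. Moreover, $(b-b^0)^{\rm T}(b-u)\ge(s-L)Z$. The divergence theorem therefore gives
$$(k+2)\,\mathbb EZ^k\ge(s-L)\,\mathbb EZ^{k+1}.$$
Hence ${\rm Var}(b_1)\le\mathbb EZ^2\le6/L^2\le1/2$. $\square$

**Lemma A.3.** Let $\Omega$ be a set of pixels with at most $s<n$ consecutive elements in any row. For $v\in\mathbb R^d$, there is a unique $f$ supported on $\Omega$ with $\Delta^jf=v$ on $\Omega$. The extension $E_\Omega v=\Delta^jf$ satisfies
$$|f|\le s^{2j}|v|,\qquad|E_\Omega v|_Q^2\le C\beta s^{4j}|v|^2,$$
and it can be computed in $O(d)$ operations.

*Proof.* For a unit vector $f$ supported on $\Omega$, the Dirichlet eigenvalue of a path gives $f^{\rm T}\Delta f\ge4\sin^2\frac{\pi}{2(s+1)}\ge s^{-2}$. By Jensen's inequality, $f^{\rm T}\Delta^jf\ge s^{-2j}$. The principal submatrix of $\Delta^j$ on $\Omega$ thus has an inverse of norm at most $s^{2j}$. It is cyclically banded in each row of the image, which gives the operation count. Finally, $|\Delta^jf|_Q^2\le(\|A\Delta^j\|^2+\|D\Delta^j\|^2)|f|^2\le C\beta|f|^2$. $\square$

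**Lemma A.4.** Let $\nu\propto e^{-f_1-f_2}$ be a probability measure on $\mathbb R^2$, where $f_1,f_2$ are smooth and convex, $\nabla^2f_1\preceq KI$, $|\nabla f_2|\le\sqrt K$ and $K\ge1$. For all $w\in C_c^\infty(\mathbb R^2;\mathbb R^2)$,
$$\int|w|^2{\rm d}\nu\le CKL^3\int w^{\rm T}\nabla^2U\,w\,{\rm d}\nu+CL^2\int\|\nabla w\|_{\rm F}^2\,{\rm d}\nu .$$

*Proof.* The inequality is linear in $\nu$, and $\nu$ is a mixture of the probability measures proportional to $e^{-K|u-\zeta|^2/2}\nu$, $\zeta\in\mathbb R^2$. We may therefore assume $KI\preceq\nabla^2f_1\preceq2KI$. With $\bar w=\int w\,{\rm d}\nu$, strong log-concavity gives
$$\int|w-\bar w|^2{\rm d}\nu\le\frac1K\int\|\nabla w\|_{\rm F}^2\,{\rm d}\nu .\tag{A.3}$$

Let $u^\perp$ be the rotation of $u$ by a right angle, and define
$$\Xi(u)=\frac{u^\perp(u^\perp)^{\rm T}}{12L^3}\quad\text{for }|u|\le2L,\qquad\Xi(u)=\frac I{3L}\quad\text{for }|u|>2L .$$
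The tangential eigenvalue of $\nabla^2\psi(u)$ is $1/\psi(u)$, which is at least $1/(3L)$ for $|u|\le2L$. Together with Lemma A.2, this shows
$$0\preceq\Xi\preceq\nabla^2U,\qquad\Xi\preceq I/(3L).$$

For a unit vector $e$, we have
$$e^{\rm T}\Xi(u)e\ge\frac{\min\{(e^{\rm T}u^\perp)^2,1\}}{12L^3}.$$
The quantity $e^{\rm T}u^\perp$ is the coordinate of $u$ orthogonal to $e$. Given the other coordinate, it has density at most $7\sqrt{2K}$ by Lemma A.1. It therefore exceeds $c/\sqrt K$ in absolute value with probability at least $1/2$. Consequently, $\int\Xi\,{\rm d}\nu\succeq cI/(KL^3)$, and
$$\frac{c|\bar w|^2}{KL^3}\le\int\bar w^{\rm T}\Xi\bar w\,{\rm d}\nu\le2\int w^{\rm T}\nabla^2U\,w\,{\rm d}\nu+\frac2{3L}\int|w-\bar w|^2{\rm d}\nu .$$
The claim follows from (A.3) and $\int|w|^2{\rm d}\nu=|\bar w|^2+\int|w-\bar w|^2{\rm d}\nu$. $\square$

### A.2. Proof of Proposition 3.4

Let
$$\chi_\alpha=(-1)^{\alpha_1+\alpha_2},\quad A=I-\chi\chi^{\rm T}/d,\quad R_0=6\sqrt{\log d},\quad x^\dagger_\alpha=R_0\sin\big(\tfrac\pi2(\alpha_1+\alpha_2)\big).$$
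Then $Dx^\dagger=R_0\kappa$ with $\kappa\in\{\pm1\}^{2d}$. Half of the products $\kappa_i(D\chi)_i$ equal $2$, and the others equal $-2$. In particular, $D^{\rm T}\kappa\perp\chi$.

Take $y=Ax^\dagger+D^{\rm T}\kappa$, and write $x=x^\dagger+v+t\chi$ with $v\perp\chi$. Up to a constant, the potential is
$$\tfrac12|v|^2+\|Dx\|_{\ell^1}-\kappa^{\rm T}Dx=\tfrac12|v|^2+2\sum_i\big(R_0+\kappa_i(Dv)_i\pm2t\big)_- .$$
So the posterior has density $\Gamma(v,t)/Z$ with respect to the product of the standard Gaussian measure on $\chi^\perp$ and ${\rm d}t$, where $\Gamma\le1$. With $g=\|Dv\|_{\ell^\infty}$,
$$\Gamma=1\ \text{ if }2|t|\le R_0-g,\qquad\Gamma\le e^{-2d(2|t|-R_0-g)_+}.$$

Under the Gaussian measure, $\mathbb P(g>R_0/2)\le4d^{-5/4}$ and $\mathbb Eg^2\le4d$. For large $d$, it follows that $Z\ge R_0/4$. The posterior probability that $g>R_0/2$ or $|t|>R_0$ is at most
$$\frac4{R_0}\Big(\mathbb E\big[(R_0+g+1)1_{g>R_0/2}\big]+e^{-dR_0}\Big),$$
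which tends to zero. Outside this event, $|D_\alpha x|\le\frac72\sqrt2R_0\le5R_0$. Hence $5R_0$ is a contrast bound.

The posterior density of $t$ is at most $4/R_0$, so ${\rm Var}(t)\ge R_0^2/192$. Thus ${\rm Var}(\chi^{\rm T}x)\ge d^2R_0^2/192$, whereas $Q\chi=8\chi$ gives $\chi^{\rm T}Q^{-1}\chi=d/8$. The ratio is at least $dR_0^2/24>d$. $\square$

### A.3. Proof of Theorem 4.2

By (4.1) and the data processing inequality, it suffices to prove contraction for the kernel $\mathcal K(\omega)=p(\sigma|\omega)$. We write $p_\omega$ and $p_\sigma$ for the marginals of $p$.

*Step 1: a transport inequality.* Let $\xi=(x,z)$, and let
$$\zeta=(\tau F)^{-1/2}\big(z-a+\tau\Phi^{\rm T}A^{\rm T}(Ax-y)\big).$$
Under $p$, the pair $(x,\zeta)$ has law $\tilde\pi\otimes\mathcal N(0,I)$. An increment $v$ of $\xi$ induces increments $v_x$ and $v_\zeta$, and we put
$$|v|_*^2=|v_x|_Q^2+|v_\zeta|^2 .$$
By Theorem 3.2 and tensorization, the law of $\xi$ satisfies a logarithmic Sobolev inequality with constant $\rho$ in this norm.

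Give $\omega$ the quotient norm, obtained by minimizing $|v|_*$ over the increment of $a$. This norm is again Euclidean, and $\xi\mapsto\omega$ is $1$-Lipschitz, so $p_\omega$ inherits the inequality. By the Otto–Villani theorem [25],
$$W_2^2(\nu,p_\omega)\le2\rho\,{\rm KL}(\nu|p_\omega)\qquad\text{for all }\nu.\tag{A.4}$$
By Prékopa's theorem, $p_\omega\propto e^{-W}$ with $W$ convex.

*Step 2: regularity of $\mathcal K$.* We claim that
$${\rm KL}\big(\mathcal K(\omega)\,|\,\mathcal K(\omega')\big)\le\Lambda|\omega'-\omega|_*^2 .\tag{A.5}$$
Write $p\propto e^{-H}$, where, up to terms that involve only $\sigma$,
$$H(\xi,\sigma)=\tfrac12|y-Ax|^2+\tfrac12|\zeta|^2+\tfrac12\sum_\alpha\big(T_\alpha|D_\alpha x|^2+|D_\alpha x-b_\alpha|^2\big).$$
Let $v$ be the increment of minimal norm with $\omega$-component $\omega'-\omega$, and let $v_a$ be its $a$-component.

Draw $(a,\sigma)$ from $p(\cdot|\omega)$. The relative entropy of the law of $(a+v_a,\sigma)$ with respect to $p(\cdot|\omega')$ is
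$$\mathbb E\big[H(\xi+v,\sigma)-H(\xi,\sigma)\,\big|\,\omega\big]-W(\omega')+W(\omega).$$
By data processing, this bounds the left-hand side of (A.5). Since $H$ is quadratic in $\xi$, the expectation equals
$$\mathbb E[\nabla_\xi H|\omega]^{\rm T}v+\frac12|v|_*^2+\frac12\sum_\alpha\mathbb E[T_\alpha|\omega]\,|D_\alpha v_x|^2 .$$

We have $\mathbb E[\nabla_aH|\omega]=0$ and $\mathbb E[\nabla_\omega H|\omega]=\nabla W(\omega)$. The differentiations under the integral are justified by the Gaussian tails of $a$ and by $\mathbb E[T_\alpha|x]\le\varepsilon^{-1/2}$. The first term is therefore $\nabla W(\omega)^{\rm T}(\omega'-\omega)$, which is at most $W(\omega')-W(\omega)$ by convexity. By Lemma 4.1, the other terms add up to at most $\frac12(1+\Lambda)|v|_*^2$. This proves (A.5).

*Step 3: contraction.* Let $k={\rm KL}(\nu|p_\omega)<\infty$, and let $(\omega,\omega^*)$ be an optimal coupling of $\nu$ and $p_\omega$. For $s\in(0,1)$, let $\nu_s$ be the law of $\omega_s=(1-s)\omega+s\omega^*$. Relative entropy with respect to a log-concave measure is convex along this interpolation [22], so ${\rm KL}(\nu_s|p_\omega)\le(1-s)k$.

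Draw $\sigma\sim\mathcal K(\omega)$, and compare the law of $(\omega_s,\sigma)$ with the $(\omega,\sigma)$-marginal of $p$. Data processing, the chain rule and convexity of ${\rm KL}$ give
$${\rm KL}(\nu\mathcal K|p_\sigma)\le{\rm KL}(\nu_s|p_\omega)+\mathbb E\,{\rm KL}\big(\mathcal K(\omega)|\mathcal K(\omega_s)\big)\le(1-s+2\Lambda\rho s^2)\,k ,$$
where the last step uses (A.4) and (A.5). The choice $s=1/(4\Lambda\rho)$ yields the factor $1-1/(8\Lambda\rho)$, as claimed.

*Step 4: the initial law.* We have $\nabla\log({\rm d}\mu_0/{\rm d}\tilde\pi)=D^{\rm T}g$, where
$$g_\alpha=\nabla U(D_\alpha x)-D_\alpha x=\nabla\psi(D_\alpha x)-\mathbb E[b_\alpha|x].$$
Thus $|g_\alpha|\le1+L$. Since $|D^{\rm T}g|_{Q^{-1}}\le|g|$, Theorem 3.2 gives ${\rm KL}(\mu_0|\tilde\pi)\le\frac\rho2d(1+L)^2$. $\square$

### A.4. Proof of Proposition 5.1

Step 1 of the algorithm needs $F^{1/2}$. Since $\|I-F\|\le1/2$, the binomial series truncated after $k$ terms causes an error of at most $C\sqrt d\,2^{-k}$ in $d_{\rm TV}$. Hence $C\ell$ passes suffice. Steps 2 and 3 take $O(d)$ operations. It remains to treat step 4.

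*Large weights form small clusters.* Let $K=C_1\Lambda$ and $\mathcal S=\{\alpha:T_\alpha>K\}$. Let $\Omega$ be the set of pixels involved in some $D_\alpha$ with $\alpha\in\mathcal S$. Call stencil $i$ *bad* if $\alpha\sim i$ for some $\alpha\in\mathcal S$. By Lemma 4.1 and Markov's inequality, given $\omega$, the stencils are bad independently, each with probability at most $3\cdot4^j/C_1$.

Join two stencils if their associated $D_\alpha$ involve equal or neighboring pixels. This graph has bounded degree, so at most $C^m$ connected sets of size $m$ contain a given stencil. For large $C_1$, the probability that some connected set of $m$ stencils is entirely bad is at most $de^{-m}$.

Take $m=\lceil\log(16dN/\eta)\rceil$. Except with probability $\eta/(16N)$, all nearest-neighbor components of $\Omega$ have at most $s=C\ell$ pixels. On the exceptional event we return an arbitrary image. If $s\ge n$, then $d\le C\ell^2$ and we can form and factor $M$ directly. We therefore assume $s<n$.

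*A preconditioner.* The construction is of auxiliary space type [30]. Let $M_{\mathcal S}=\sum_{\alpha\in\mathcal S}T_\alpha D_\alpha^{\rm T}D_\alpha$. Then
$$Q+M_{\mathcal S}\preceq M\preceq(1+K)(Q+M_{\mathcal S}).\tag{A.6}$$
The matrix $M_{\mathcal S}$ is a weighted graph Laplacian whose components have at most $s$ vertices. Its pseudoinverse $M_{\mathcal S}^+$ and the orthogonal projector $\Pi$ onto its range can thus be applied in $O(ds^2)$ operations. The vector $\Pi x$ is supported on $\Omega$, and the Poincaré inequality on each component gives $|\Pi x|^2\le s^2\sum_{\alpha\in\mathcal S}|D_\alpha x|^2$.

By Lemma A.3, the operator $G=E_\Omega\Pi$ satisfies
$$D_\alpha Gx=D_\alpha x\ \ (\alpha\in\mathcal S),\qquad|Gx|_Q^2\le C\beta s^{4j+2}\sum_{\alpha\in\mathcal S}|D_\alpha x|^2 .\tag{A.7}$$
Define
$$B=(I-G)Q^{-1}(I-G)^{\rm T}+GM_{\mathcal S}^+G^{\rm T}.$$
Since $G$ vanishes on $\ker M_{\mathcal S}$, the least-norm formula shows that $B$ is invertible and
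$$x^{\rm T}B^{-1}x=\min\big\{|x_1|_Q^2+x_2^{\rm T}M_{\mathcal S}x_2:\ x=(I-G)x_1+Gx_2\big\}.$$

The choice $x_1=x_2=x$ gives $B^{-1}\preceq Q+M_{\mathcal S}$. Conversely, for any admissible pair, (A.7) gives $x^{\rm T}M_{\mathcal S}x=x_2^{\rm T}M_{\mathcal S}x_2$ and
$$|x|_Q^2\le3\big(|x_1|_Q^2+|Gx_1|_Q^2+|Gx_2|_Q^2\big)\le C\beta s^{4j+2}\big(|x_1|_Q^2+x_2^{\rm T}M_{\mathcal S}x_2\big).$$
With (A.6), we conclude that
$$B^{-1}\preceq M\preceq\varkappa B^{-1},\qquad\varkappa=C\beta Ks^{4j+2}\le C\beta^{3/2}\ell^C .$$

*The Gaussian draw.* Running $C\sqrt\varkappa\log(1/\epsilon)$ steps of Chebyshev iteration preconditioned by $B$ applies a symmetric matrix $Y$ with $\|M^{1/2}YM^{1/2}-I\|\le\epsilon$. Each step costs at most $C\ell^C$ passes.

Put $g=A^{\rm T}y+D^{\rm T}b$. As in [26], we apply $Y$ to
$$g+A^{\rm T}\xi+\sum_\alpha\sqrt{1+T_\alpha}\,D_\alpha^{\rm T}\xi_\alpha\sim\mathcal N(g,M),$$
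where $\xi$ and the $\xi_\alpha$ are independent standard Gaussian vectors. The output has law $\mathcal N(Yg,YMY)$. By Pinsker's inequality, its distance from $\mathcal N(M^{-1}g,M^{-1})$ is at most $C\epsilon(\sqrt d+|g|_{M^{-1}})$.

Since $M\succeq Q$, we have $|g|_{M^{-1}}^2\le|y|^2+|b|^2\le|y|^2+dL^2$. So this error is at most $\eta/(16N)$ for some $\epsilon$ with $\log(1/\epsilon)\le C\ell$. The total cost is $C\beta^{3/4}\ell^C$ passes, and none of the error bounds depends on the current state. $\square$
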